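\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Picent}{Picent}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\title{Trivial source bimodules and the Sylow subgroups of groups with isomorphic integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. We show that, for an arbitrary finite group, an isomorphism of integral group rings induces a $p$-adic Morita equivalence with trivial source once the $p$-layer and the adjacent normal $p'$-sections are factored out. This extends the Sylow conjugacy given by the $F^*$-theorem of Roggenkamp and Scott beyond $p$-constrained groups. We deduce that $\ZZ G$ determines the Sylow $p$-subgroups of $G$ whenever the components of $G/O_{p'}(G)$ are simple with outer automorphism groups of order prime to $p$. The proof combines Weiss' criterion with purity of the branch locus for cohomology varieties.
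\end{abstract}

\section{Introduction}

Let $B$ be a block of a finite group over a $p$-adic ring. Its Picard group $\Pic(B)$ is formed by the bimodules inducing Morita auto-equivalences of $B$. Eaton and Livesey \cite{EL} computed a number of these groups, as evidence on three questions, following \cite{BKL}: whether $\Pic(B)$ is finite, whether $\Picent(B)$ is trivial, and what the sources of the bimodules can be. The first has been answered positively \cite{Ei} and the second negatively \cite{LM1}. The main positive results on the third, such as \cite{HK,LM2} and most of \cite{EL}, rest on one method: factor out a normal $p$-subgroup and apply Weiss' criterion. This gives no information about a group without normal $p$-subgroups.

Sources matter because an equivalence with trivial source identifies defect groups. In this form the question goes back to the isomorphism problem for group rings \cite{Sc}. Hertweck \cite{He1} showed that $\ZZ G$ need not determine $G$, which leaves the question of whether it determines the Sylow subgroups of $G$. This is known for solvable groups \cite{KR}, and for abelian or Hamiltonian Sylow subgroups \cite{KS}. By the $F^*$-theorem (Theorem \ref{Fstar} below) it is also known at the prime $p$ if $G/O_{p'}(G)$ has no components. We are not aware of a result for arbitrary Sylow subgroups in the presence of components.

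The purpose of this article is to show that components impose as much rigidity on the group permuting them as a normal $p$-subgroup does. Define normal subgroups $L_p(G)\leq R_p(G)$ of $G$ by
\[
L_p(G)/O_{p'}(G)=E(G/O_{p'}(G)),\qquad R_p(G)/L_p(G)=O_{p'}(G/L_p(G)),
\]
where $E(-)$ is the product of the components. An augmented isomorphism $\varphi:\ZZ G\to\ZZ\wt G$ gives a bijection $N\mapsto\wt N$ between normal subgroups, and induces isomorphisms $\ZZ[G/N]\to\ZZ[\wt G/\wt N]$. Our main results are the following.

\begin{thm}\label{main1}
Let $p$ be an odd prime, let $G$ and $\wt G$ be finite groups, and let $\varphi:\ZZ G\to\ZZ\wt G$ be an augmented isomorphism. Write $R=R_p(G)$. Then the bimodule of the induced isomorphism $\ZZ_p[G/R]\to\ZZ_p[\wt G/\wt R]$ is a direct sum of trivial source modules. In particular $\ZZ G$ determines the Sylow $p$-subgroups of $G/L_p(G)$.
\end{thm}

\begin{thm}\label{main2}
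Let $p$ be an odd prime and suppose that $\ZZ G\cong\ZZ\wt G$. If every component $S$ of $G/O_{p'}(G)$ is simple and $p\nmid|\Out(S)|$, then $G$ and $\wt G$ have isomorphic Sylow $p$-subgroups.
\end{thm}

The known orders of Schur multipliers and outer automorphism groups \cite{GLS} give at once:

\begin{cor}
Let $p\geq5$. Then $\ZZ G$ determines the Sylow $p$-subgroups of $G$, unless $G$ has a composition factor of one of the following kinds:
\begin{enumerate}[(i)]
\item a group of Lie type over a field whose degree over its prime field is divisible by $p$;
\item $PSL_n(q)$ with $p\mid(n,q-1)$, or $PSU_n(q)$ with $p\mid(n,q+1)$.
\end{enumerate}
\end{cor}

\begin{rem}
The quotient $G/R_p(G)$ can be any finite group $T$ with $O_{p'}(T)=1$: take $G=S\wr T$ with $S$ non-abelian simple of order divisible by $p$. The proof of Theorem \ref{main1} applies equally to every augmented automorphism of $\ZZ_pG$ that stabilises the kernels of all the maps $\ZZ_pG\to\ZZ_p[G/N]$. Such an automorphism therefore gives a trivial source element of $\Pic(\ZZ_p[G/R_p(G)])$.
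\end{rem}

\begin{rem}
These results fall short of a complete solution. We do not treat $p=2$, we say nothing about the source on the components themselves, and we do not treat arbitrary Morita equivalences of blocks. The classification of finite simple groups enters the two theorems only through Schreier's conjecture and \cite{KLST}.
\end{rem}

The new ingredient is Proposition \ref{key}. The group $T$ permuting the factors of a non-abelian minimal normal subgroup $N$ acts on the cohomology variety of $N$, and the resulting covering is essentially unramified in codimension one. Purity then forces $\varphi$ to respect the permutation modules of $T$. Recovering a group from a quotient variety in this way is a classical idea (see \cite{Pr}). The extra variable in Lemma \ref{commutative} is modelled on Calabi--Yau completion \cite{Ke}.

In Section \ref{background} we collect the results on group rings that we need and reformulate Theorem \ref{main1}. Section \ref{cohomology} extracts a skew group algebra from $\varphi$, and Section \ref{purity} contains the purity argument. The two theorems are proved in Section \ref{proofs}.

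\section{Trivial source bimodules and Weiss' criterion}\label{background}

From now on $p$ is odd, $k$ is an algebraic closure of $\mathbb F_p$, and $\varphi:\ZZ G\to\ZZ\wt G$ is an augmented isomorphism. Any isomorphism of integral group rings can be normalised to be augmented. Fix Sylow $p$-subgroups $P\leq G$ and $\wt P\leq\wt G$. A module is a \emph{$p$-permutation module} if its restriction to a Sylow $p$-subgroup is a permutation module. Equivalently, it is a direct sum of trivial source modules. We write $\cF$ for the functor from $kG$-modules to $k\wt G$-modules given by $\varphi$.

We use three known results.

\begin{thm}[{\cite[Chapter III]{Se}, \cite{KLST}}]\label{correspondence}
There is an isomorphism $N\mapsto\wt N$ between the lattices of normal subgroups of $G$ and $\wt G$ such that $|N|=|\wt N|$ and $\varphi$ induces an isomorphism $\ZZ[G/N]\to\ZZ[\wt G/\wt N]$. Corresponding chief factors are isomorphic.
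\end{thm}

\begin{thm}[Weiss {\cite[Theorems 2 and 3]{We}}]\label{weiss}
Let $D$ be a finite $p$-group and $\zeta$ a primitive $p$th root of unity.
\begin{enumerate}[(a)]
\item Let $M$ be a $\ZZ_pD$-lattice and $Q\lhd D$. If $M$ is free over $\ZZ_pQ$ and $M^Q$ is a permutation module, then $M$ is a permutation module.
\item A $\ZZ_p[\zeta]D$-lattice whose reduction modulo $1-\zeta$ is a permutation module is a direct sum of modules $\Ind_Q^D\chi$, with $Q\leq D$ and $\chi:Q\to\langle\zeta\rangle$ a homomorphism.
\end{enumerate}
\end{thm}

\begin{thm}[Roggenkamp--Scott; see \cite{Sc,HK,He2}]\label{Fstar}
If $C_G(O_p(G))\leq O_p(G)$, then $\varphi(G)$ is conjugate to $\wt G$ by a unit of $\ZZ_p\wt G$. The same conclusion holds for an augmented automorphism of $\ZZ_pG$ stabilising the kernel of $\ZZ_pG\to\ZZ_p[G/O_p(G)]$.
\end{thm}

The next lemma is a standard consequence of Theorem \ref{weiss}(b).

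\begin{lem}\label{lift}
Let $D$ be a finite $p$-group and $M$ a $\ZZ_pD$-lattice. If $k\otimes M$ is a permutation module, then so is $M$.
\end{lem}

\begin{proof}
By the Noether--Deuring theorem $M/pM$ is a permutation module. Hence $\ZZ_p[\zeta]\otimes M$ is a sum of modules $\Ind_Q^D\chi$. For each summand, the reduction of $\chi$ modulo $p$ is a rank one direct summand of a permutation $(\ZZ_p[\zeta]/p)Q$-module, so it is trivial. Since $p$ is odd, $\zeta\not\equiv1\pmod p$, and therefore $\chi=1$. Restricting scalars, $M^{\oplus(p-1)}$ is a permutation module, and we apply the Krull--Schmidt theorem.
\end{proof}

\begin{defi}
A subgroup $U$ with $P\leq U\leq G$ is \emph{good} if $\cF(k[G/U])$ is a $p$-permutation module.
\end{defi}

If $U\leq U_1$ and $U$ is good, then so is $U_1$, since $k[G/U_1]$ is a direct summand of $k[G/U]$. If $U$ contains a normal subgroup $N$, then goodness may be tested in $G/N$.

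For a $kQ$-module $Y$, where $Q$ is a $p$-group, $Y(Q)$ denotes the Brauer quotient of $Y^Q$ by the relative traces from proper subgroups.

\begin{lem}\label{good}
Let $R\lhd G$ and suppose that $PR$ is good. Put $D=PR/R$ and $\wt D=\wt P\wt R/\wt R$. Let $G/R\times\wt G/\wt R$ act on $M=\ZZ_p[\wt G/\wt R]$ by $(g,h)x=\varphi(g)xh^{-1}$. Then $M$ is a $p$-permutation module. Further, there is an isomorphism $\psi:D\to\wt D$ such that $(k\otimes M)(\Delta_\psi Q)\neq0$ for all $Q\leq D$, where $\Delta_\psi Q=\{(g,\psi(g)):g\in Q\}$.
\end{lem}

\begin{proof}
The lattice $M$ is free over $D\times1$. Its $(D\times 1)$-fixed points form the lattice corresponding to $\ZZ_p[G/PR]$ under $\varphi$, up to passing between left and right modules. This is a permutation $\wt D$-module by Lemma \ref{lift}. So $M$ has a $(D\times\wt D)$-stable basis by Theorem \ref{weiss}(a).

Both $D$ and $\wt D$ act freely on this basis, and its cardinality is $|D|$ times a number prime to $p$. Hence some orbit has length $|D|=|\wt D|$. A point of that orbit has stabiliser $\Delta_\psi D$ for an isomorphism $\psi$, and it has non-zero image in each of the Brauer quotients.
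\end{proof}

\section{Cohomology of a minimal normal subgroup}\label{cohomology}

In this section and the next, $N=S_1\times\dots\times S_n$ is a minimal normal subgroup of $G$, where the $S_i$ are non-abelian simple groups of order divisible by $p$. By Theorem \ref{correspondence} we have $\wt N\cong N$. Write $\Gamma=G/N$ and $\wt\Gamma=\wt G/\wt N$. Let $K\lhd\Gamma$ be the kernel of the action on $\{S_1,\dots,S_n\}$, and put $T=\Gamma/K$.

\begin{lem}\label{ext}
There is an isomorphism of graded algebras
\[
\HH^*(N,k)\rtimes\Gamma\longrightarrow\HH^*(\wt N,k)\rtimes\wt\Gamma
\]
which in degree zero is the isomorphism $k\Gamma\to k\wt\Gamma$ induced by $\varphi$.
\end{lem}

\begin{proof}
Since $k\Gamma=\Ind_N^Gk$, the left hand side is $\Ext^*_{kG}(k\Gamma,k\Gamma)^{\rm op}$, and similarly on the right. Now $\varphi$ identifies $\cF(k\Gamma)$ with $k\wt\Gamma$.
\end{proof}

We replace the cohomology rings by commutative rings on which the action has small fixed loci.

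\begin{lem}\label{commutative}
There are finitely generated commutative graded $k$-algebras $A$ and $\wt A$, with $A_0=\wt A_0=k$ and with actions of $\Gamma$ and $\wt\Gamma$ respectively, having the following properties.
\begin{enumerate}[(a)]
\item There is a graded isomorphism $\theta:A\rtimes\Gamma\to\wt A\rtimes\wt\Gamma$ which is induced by $\varphi$ in degree zero.
\item For $g\in\Gamma\setminus K$, the fixed locus of $g$ meets each irreducible component of $\Spec A$ in codimension at least two.
\item There is a positively graded polynomial ring $\Sigma$ with an action of $\wt P$, and a finite graded $\wt P$-equivariant homomorphism $\wt A\to\Sigma$ whose kernel is a minimal prime ideal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak o$ be the ideal of $\HH^*(N,k)\rtimes\Gamma$ generated by the elements of odd degree. The isomorphism of Lemma \ref{ext} carries it to the analogous ideal for $\wt G$.

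Suppose first that the Sylow $p$-subgroups of $S_1$ are not cyclic. Let $A$ be the quotient of $\HH^*(N,k)$ by the ideal generated by its elements of odd degree, and define $\wt A$ similarly. Then (a) follows by factoring out $\mathfrak o$.

The variety of $A$ is the product of the cohomology varieties of the $S_i$, so its irreducible components are products $C_1\times\dots\times C_n$. By \cite{Qu}, $\dim C_i$ is the rank of a maximal elementary abelian $p$-subgroup of $S_i$. This rank is at least two, as $p$ is odd and the Sylow subgroups are not cyclic. If $g$ sends $S_i$ to $S_j\neq S_i$, then the $j$th coordinate of a fixed point of $g$ is determined by the $i$th. This gives (b).

For (c), let $V$ be maximal among the elementary abelian subgroups of $\wt P\cap\wt N$ that are normal in $\wt P$. By Alperin's theorem (\cite{Al}; see also \cite[\S10]{Be}), $V$ contains every element of order $p$ in $C_{\wt P\cap\wt N}(V)$. This last group is a Sylow subgroup of $C_{\wt N}(V)$, so $V$ is a maximal elementary abelian subgroup of $\wt N$. Let $\Sigma$ be $\HH^*(V,k)$ modulo its nilradical. By \cite{Qu}, restriction has the required properties.

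Now suppose that the Sylow $p$-subgroups of $S_1$ are cyclic. Then $\HH^*(S_i,k)=\Lambda[y_i]\otimes k[t_i]$, with $y_i$ of odd degree and $t_i$ of even degree. An automorphism of $S_i$ multiplies $y_i$ and $t_i$ by the same scalar. Let $\delta$ be the character by which $\Gamma$ acts on $y_1\cdots y_n$. The quotient by $\mathfrak o$ is $k[t_1,\dots,t_n]\rtimes\Gamma$, and $\mathfrak o^n$ is a bimodule over it, free of rank one on $y_1\cdots y_n$. The tensor algebra of this bimodule is $A\rtimes\Gamma$, where
\[
A=k[t_1,\dots,t_n,u],\qquad g\cdot u=\delta(g)u .
\]
The same construction for $\wt G$ gives (a), and (c) holds with $\Sigma=\wt A$.

An element $g\notin K$ acts on the $t_i$ by a non-diagonal monomial matrix. Suppose that the fixed space of this matrix has codimension one. Then $g$ interchanges two of the lines $kt_i$, its square is trivial on them, and it fixes the other $t_i$. Hence $\delta(g)=-1$, and $g$ also acts non-trivially on $u$. This proves (b).
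\end{proof}

\section{Permutation modules from the action on components}\label{purity}

We keep the notation of Section \ref{cohomology}.

\begin{prop}\label{key}
Let $Y$ be a finite-dimensional $k\Gamma$-module such that $\cF(Y)$ is a $p$-permutation module. Then $\cF(Y\otimes k[T/T_0])$ is a $p$-permutation module for every $T_0\leq T$.
\end{prop}

\begin{proof}
We may assume $n\geq2$. Take $A$, $\wt A$, $\theta$ and $\Sigma$ from Lemma \ref{commutative}, and let $\mathfrak q$ be the kernel of $\wt A\to\Sigma$. Write $\cE=A\rtimes\Gamma$ and $\wt\cE=\wt A\rtimes\wt\Gamma$. The ring $Z=A^\Gamma$ is central in $\cE$, and $\cE$ is finite over it.

Let $\mathcal B\subseteq\Spec Z$ be the image of the union of the fixed loci of the elements of $\Gamma\setminus K$. It is closed and homogeneous, and it meets each irreducible component in codimension at least two. Away from $\mathcal B$ the group $T$ acts freely on $\Spec A^K$, so there $\Spec A^K\to\Spec Z$ is a $T$-torsor.

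For a $k\Gamma$-module $Y_1$ we have $\cE\otimes_{k\Gamma}Y_1=A\otimes Y_1$. Naturally in $Y_1$, the map $\theta$ identifies this with the $\wt\cE$-module $\wt A\otimes\cF(Y_1)$. Applying $\Sigma\otimes_{\wt A}-$ then gives $\Sigma\otimes\cF(Y_1)$, with the diagonal action of $\wt P$. We shall transport the torsor along this construction.

\medskip\noindent\emph{Step 1: the action of $Z$.}
Let $I$ be the group of $h\in\wt\Gamma$ such that $h\cdot a-a\in\mathfrak q$ for all $a\in\wt A$. It is normalised by $\wt P$. For $z\in Z$ write $\theta(z)=\sum_h a_hh$ with $a_h\in\wt A$. As $\theta(z)$ is central,
\[
a_h(h\cdot a-a)=0\quad(a\in\wt A),\qquad a_{ghg^{-1}}=g\cdot a_h\quad(g\in\wt\Gamma).
\]
The first equation gives $a_h\in\mathfrak q$ for $h\notin I$. By the second, the image $\bar\theta(z)$ of $\theta(z)$ in $\Sigma\otimes kI$ lies in
\[
C:=\Sigma\otimes Z(kI)
\]
and is fixed by $\wt P$. The element $z$ acts as $\bar\theta(z)$ on every $\Sigma\otimes\cF(Y_1)$. Taking $Y_1=k\Gamma$ shows that $\bar\theta:Z\to C$ is a graded ring homomorphism. For each block idempotent $e$ of $kI$, let $\theta_e:Z\to\Sigma$ be its composite with the central character of $e$.

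\medskip\noindent\emph{Step 2: each $\theta_e$ is finite, and its kernel is a minimal prime.}
The module $\Sigma\otimes k\wt\Gamma=\Sigma\otimes_{\wt A}\wt\cE$ is finite over $Z$. A composition factor of $k\wt\Gamma$ as a $kI$-module, lying in the block $e$, gives a subquotient which is a sum of copies of $\Sigma$ with $Z$ acting through $\theta_e$. So $\theta_e$ is finite.

Let $F$ be the total ring of fractions of $A_{\rm red}$. Then $F\rtimes\Gamma$ is an Artinian central localisation of $A_{\rm red}\rtimes\Gamma$. The preimage in $\cE$ of its radical is the largest nilpotent ideal $J$ of $\cE$. Hence a central element of $\cE$ becomes a unit in $F\rtimes\Gamma$ if and only if it is not a zero divisor in $\cE/J$. The same holds for $\wt\cE$ and the analogous ring $\wt F$, and the latter condition is preserved by $\theta$.

Suppose that $z\in Z$ lies in no minimal prime. Then $z$ is a unit in $F\rtimes\Gamma$, so $\theta(z)$ is a unit in $\wt F\rtimes\wt\Gamma$. Since $\mathfrak q$ is minimal, $\wt F$ maps to the field of fractions of $\Sigma$. Thus $\bar\theta(z)$ acts invertibly on $\Sigma\otimes k\wt\Gamma$ over that field, and $\theta_e(z)\neq0$. By prime avoidance, $\ker\theta_e$ is a minimal prime.

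Each $\theta_e$ therefore maps $\Spec\Sigma$ finitely onto an irreducible component of $\Spec Z$. Let $U\subseteq\Spec\Sigma$ be the open set of points that no $\theta_e$ sends into $\mathcal B$. It is homogeneous and $\wt P$-stable, and its complement has codimension at least two.

\medskip\noindent\emph{Step 3: the torsor splits.}
Over $U$, the algebra $A^K\otimes_ZC$ is a $T$-torsor over $C$. We claim that it is trivial. \'Etale covers are insensitive to nilpotents, and $C_{\rm red}=\prod_e\Sigma$, so it is enough to consider $A^K\otimes_{Z,\theta_e}\Sigma$.

By Zariski--Nagata purity \cite[Exp.~X, \S3]{SGA}, the sections of this algebra over $U$ form a finite \'etale $\Sigma$-algebra, and this algebra is graded. Its fibre at the origin is reduced, graded and finite-dimensional, so it is concentrated in degree zero. By the graded Nakayama lemma the algebra is a product of copies of $\Sigma$. This proves the claim.

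Let $X$ be the set of primitive idempotents in the ring of sections of $A^K\otimes_ZC$ over $U$. These have degree zero and are permuted by $\wt P\times T$. Each $x\in X$ lies over a block idempotent $e(x)$ of $kI$, and it cuts out a copy of $Ce(x)$. The map $x\mapsto e(x)$ is $\wt P$-equivariant and constant on $T$-orbits.

\medskip\noindent\emph{Step 4: comparison of modules.}
Let $\Gamma$ act on $kT$ by left translation and $T$ by right translation. Define
\[
\mu:(A\otimes Y)\otimes_ZA^K\longrightarrow A\otimes Y\otimes kT,\qquad
(a\otimes y)\otimes b\longmapsto\sum_{t\in T}a\,t(b)\otimes y\otimes t .
\]
On the left, $\cE$ acts on $A\otimes Y$ and $T$ acts on $A^K$. The map $\mu$ is graded, $\cE$-linear and $T$-equivariant. By the torsor property it becomes an isomorphism on inverting any $z\in Z$ that vanishes on $\mathcal B$.

Transporting by $\theta$ and applying $\Sigma\otimes_{\wt A}-$ gives a graded $(\wt P\times T)$-equivariant map
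\[
(\Sigma\otimes\cF(Y))\otimes_C(A^K\otimes_ZC)\longrightarrow\Sigma\otimes\cF(Y\otimes kT).
\]
Given a closed point of $U$, we can choose $z$ vanishing on $\mathcal B$ such that every $\theta_e(z)$ is non-zero at that point. Then $\bar\theta(z)$ is invertible near the point. So the displayed map is an isomorphism over $U$.

By Step 3, its source over $U$ is $\bigoplus_{x\in X}\Sigma\otimes e(x)\cF(Y)$. Both sides are now free modules generated in degree zero, and the ring of functions on $U$ is $\Sigma$. Taking sections of degree zero yields an isomorphism of $k[\wt P\times T]$-modules
\[
\cF(Y\otimes kT)\cong\bigoplus_{x\in X}e(x)\cF(Y)\otimes x .
\]
The right hand side is a direct summand of $\cF(Y)\otimes kX$, by means of the equivariant idempotent $y\otimes x\mapsto e(x)y\otimes x$. Now take $T_0$-fixed points. We find that $\cF(Y\otimes k[T/T_0])$ is a direct summand of the permutation $k\wt P$-module $\cF(Y)\otimes k[X/T_0]$. The result follows.
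\end{proof}

\begin{cor}\label{intersect}
Let $R\lhd G$ with $N\leq R$, and let $K_N$ be the kernel of the action of $G$ on the simple factors of $N$. If $PR$ is good, then $P(R\cap K_N)$ is good.
\end{cor}

\begin{proof}
The module $k[G/(PR\cap PK_N)]$ is a direct summand of $k[G/PR]\otimes k[G/PK_N]$. So $PR\cap PK_N$ is good by Proposition \ref{key}. The quotient $(R\cap PK_N)/(R\cap K_N)$ is a $p$-group, and $R\cap PK_N$ contains the Sylow subgroup $P\cap R$ of $R$. Hence $R\cap PK_N=(P\cap R)(R\cap K_N)$, and so $PR\cap PK_N=P(R\cap K_N)$.
\end{proof}

\section{Groups with components}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{good} it is enough to show that $PR_p(G)$ is good. The final assertion then follows since $R_p(G)/L_p(G)$ is a $p'$-group.

We use induction on $|G|$, and may assume that $O_{p'}(G)=1$. Write $E=E(G)$ and $R=R_p(G)$. If $E=1$, then $R=1$ and $C_G(O_p(G))\leq O_p(G)$, so $P$ is good by Theorem \ref{Fstar}.

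Suppose that $E\neq1$. Put $\bar G=G/R$, so that $O_{p'}(\bar G)=1$, and define $R_1$ by $R_1/R=R_p(\bar G)$. By induction $PR_1$ is good.

Let $K$ now denote the kernel of the action of $G$ on its set of components. The centre $Z(E)$ is a $p$-group, and $E/Z(E)$ is a product of non-abelian minimal normal subgroups of $G/Z(E)$, each of order divisible by $p$. Apply Corollary \ref{intersect} in $G/Z(E)$ to each of these in turn. This is possible because every subgroup obtained contains $E$. We conclude that $P(R_1\cap K)$ is good. It remains to show that the normal subgroup
\[
W=(R_1\cap K)R/R
\]
of $\bar G$ is a $p$-group, since then $P(R_1\cap K)\leq PR$.

We first show that $W$ contains no component of $\bar G$. Let $C=C_G(E)$. By Schreier's conjecture $K/EC$ is solvable, so such a component would lie in $CR/R$. The group $(C\cap R)/Z(E)$ embeds in $R/E$, so it is a $p'$-group, and $Z(E)$ is central in $C$. As $O_{p'}(G)=1$, it follows that $C\cap R=Z(E)$. Thus $C/Z(E)\cong CR/R$ would have a component, and hence so would $C$. This would be a component of $G$ centralising $E$, which is impossible.

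Consequently $W$ centralises $E(\bar G)$, and $W\cap E(\bar G)$ is a central $p$-subgroup of $W$. The quotient of $W$ by this subgroup embeds in the $p'$-group $R_p(\bar G)/E(\bar G)$. So $W$ is the direct product of a $p$-group and $O_{p'}(W)$, and $O_{p'}(W)\leq O_{p'}(\bar G)=1$.
\end{proof}

To recover the whole Sylow subgroup we need to know how it permutes the components.

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{correspondence} we may assume that $O_{p'}(G)=1$. Then $E=E(G)$ is a direct product of non-abelian minimal normal subgroups $N_1,\dots,N_s$ of $G$. Also $\wt E=\wt N_1\times\dots\times\wt N_s$, with $\wt N_j\cong N_j$. Let $\Omega_j$ and $\wt\Omega_j$ be the sets of simple factors of $N_j$ and $\wt N_j$.

Put $D=PE/E$ and $\wt D=\wt P\wt E/\wt E$. Let $M=k[\wt G/\wt E]$, with $G/E\times\wt G/\wt E$ acting by $(g,h)x=\varphi(g)xh^{-1}$. Write $R=R_p(G)$. As $R/E$ is a $p'$-group, $k[\wt G/\wt R]$ is a direct summand of $M$, and $D$ and $\wt D$ map isomorphically onto Sylow subgroups of $G/R$ and $\wt G/\wt R$. We showed above that $PR$ is good. So Lemma \ref{good} gives an isomorphism $\psi:D\to\wt D$ with
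\begin{equation}\label{nonzero}
M(\Delta_\psi Q)\neq0\qquad\text{for all }Q\leq D.
\end{equation}

Fix $j$, and let $S\in\Omega_j$. Let $m>0$ be least such that $\HH^m(S,k)\neq0$, and let $d$ be the dimension of this space. Put $V=\HH^m(N_j,k)$ and $\wt V=\HH^m(\wt N_j,k)$. These are modules for $G/E$ and $\wt G/\wt E$. By the K\"unneth formula, $V$ is the direct sum of the degree $m$ cohomology groups of the simple factors. An element of $P$ normalising a factor induces an inner automorphism on it, because $p\nmid|\Out(S)|$. The same holds for $\wt P$. Therefore
\[
V\cong(k\Omega_j)^{\oplus d}\ \text{ over }D,\qquad \wt V\cong(k\wt\Omega_j)^{\oplus d}\ \text{ over }\wt D .
\]

The degree $m$ part of Lemma \ref{ext} is an isomorphism of bimodules $V\otimes k[G/N_j]\cong\wt V\otimes k[\wt G/\wt N_j]$. Factor out the action of $E$. On the right hand side make the substitution $v\otimes x\mapsto x\otimes x^{-1}v$. This gives an isomorphism of $k[G/E\times\wt G/\wt E]$-modules
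\[
V\otimes M\cong M\otimes\wt V,
\]
where the first factor of the group acts on $V$ and the second on $\wt V$.

Take Brauer quotients at $\Delta_\psi Q$. A non-trivial orbit on $\Omega_j$ or $\wt\Omega_j$ contributes a module induced from a proper subgroup, whose Brauer quotient is zero. Hence
\[
d\,|\Omega_j^Q|\,\dim M(\Delta_\psi Q)=d\,|\wt\Omega_j^{\psi(Q)}|\,\dim M(\Delta_\psi Q).
\]
By \eqref{nonzero} we have $|\Omega_j^Q|=|\wt\Omega_j^{\psi(Q)}|$ for all $Q\leq D$. So $\Omega_j$ and $\wt\Omega_j$ are isomorphic as $D$-sets, with $D$ acting on $\wt\Omega_j$ through $\psi$.

Finally, since $Z(E)=1$, the extension $PE$ of $E$ by $D$ is determined up to isomorphism by the conjugacy class of its outer action
\[
D\longrightarrow\prod_j\Out(N_j),\qquad \Out(N_j)\cong\Out(S)\wr\Sym(\Omega_j)\quad(S\in\Omega_j).
\]
The base groups have order prime to $p$. By the Schur--Zassenhaus theorem, the outer action is conjugate to the one given by permuting the factors. Hence $PE\cong E\rtimes D$, with $D$ permuting the simple factors according to the $D$-sets $\Omega_j$. The same description applies to $\wt P\wt E$. Thus $PE\cong\wt P\wt E$, and so $P\cong\wt P$.
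\end{proof}

\end{document}
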